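\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exa}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\psh}{\mathsf{Psh}}
\newcommand{\sh}{\mathsf{Sh}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

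\title[Lindstr\"om and Maksimova theorems]{Lindstr\"om and Maksimova theorems for fragments of geometric logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the fragments of geometric logic that have Craig interpolation, both for formulas and in the proof-relevant form. Up to a bound on the size of disjunctions and the presence of falsum, they are exactly the traditional ones: essentially algebraic, disjunctive, regular and coherent logic. We then prove a converse to Deligne's theorem: a fragment that is complete for sets, or for any set of topoi, is contained in coherent logic. Compactness, Beth definability, Makkai--Reyes conceptual completeness and interpolation over arbitrary theories each force the same conclusion. It follows that, over arbitrary theories, exactly four fragments have interpolation for formulas and exactly three have proof-relevant interpolation.
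\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Landscape}
Categorical logic works with a short list of fragments of geometric logic: essentially algebraic, disjunctive, regular, coherent, and their infinitary relatives \cite[D1]{Joh}. Di Liberti and Ye \cite{DY25} replaced the list by a definition. For them a \emph{logic} is a class $\mc H$ of geometric morphisms. Its syntax is the \emph{doctrine} $\T^{\mc H}$ of those geometric constructions that commute with direct images along $\mc H$.

The definition admits far more fragments than the list does. There is a continuum of them inside coherent logic alone (\ref{ex:continuum}). One therefore wants to know what distinguishes the familiar ones, and two classical theorems show what an answer can look like.

\begin{itemize}
\item[$\star$] Lindstr\"om \cite{Lin} proved that first-order logic is maximal among the logics with the compactness and L\"owenheim--Skolem properties.
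\item[$\star$] Maksimova \cite{Mak} proved that, of the continuum of consistent superintuitionistic propositional logics, exactly seven have Craig interpolation.
\end{itemize}

The programme announced in \cite[Sec.~7.4]{DY25} is to carry these two traditions, abstract model theory and algebraic logic, over to fragments of geometric logic. The results available so far say that certain fragments behave well. Coherent logic is complete by Deligne's theorem, conceptually complete by Makkai and Reyes \cite{MR}, and has interpolation by Pitts \cite{Pit}. Di Liberti and Ye \cite{DY26} prove interpolation for the logics between regular and coherent that have an \'etale classifier, and leave open which logics these are. For finitary doctrines that preserve slicing, they also reformulate interpolation as an exactness property. Di Liberti, Tarantino and Ye \cite{DTYa} prove conceptual completeness, in the sense of \cite{DY25}, for four fragments. They relate it to Makkai's reconstruction theorem for logics that are complete with respect to sets.

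\subsection*{Contribution}
This paper proves the converses. We make no assumption on the fragment: it need not be bounded or finitary, preserve slicing, or contain regular logic. Logics are counted up to having the same doctrine.

Interpolation has two categorical forms. One interpolates an entailment between \emph{formulas} \cite{Pit}. The other is proof-relevant and factors a \emph{term} through an intermediate type \cite{Cub}. We first ask for them over essentially algebraic theories, which every fragment contains. Below, $\kappa$ is an infinite regular cardinal or $\infty$, and it bounds the size of disjunctions.

\begin{thm*}[\ref{thm:formulas} and \ref{thm:terms}]
A logic has formula interpolation iff it is regular or $\kappa$-coherent logic, with or without falsum. A logic has term interpolation iff it is one of the following:
\begin{itemize}
\item[$\star$] essentially algebraic logic, with or without falsum;
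\item[$\star$] $\kappa$-disjunctive logic;
\item[$\star$] $\kappa$-coherent logic with $\kappa>\omega$, with or without falsum.
\end{itemize}
\end{thm*}

The second theorem singles out coherent logic.

\begin{thm*}[\ref{thm:lindstrom} and \ref{cor:lindstrom}]
For a fragment of geometric logic, each of the following is equivalent to being contained in coherent logic: completeness with respect to sets; completeness with respect to some set of topoi; compactness; the existence of geometric interpolants over all theories of the fragment; Beth definability; Makkai--Reyes conceptual completeness up to Morita equivalence.
\end{thm*}

Call interpolation \emph{strong} when it holds over all theories of the fragment. Strong formula interpolation is the property studied in \cite{Pit,DY26}. The two theorems together leave a finite list.

\begin{thm*}[\ref{thm:seven}]
Exactly four logics have strong formula interpolation: regular and coherent logic, each with or without falsum. Exactly three have strong term interpolation: essentially algebraic logic, with or without falsum, and finitary disjunctive logic.
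\end{thm*}

\subsection*{Results and structure of the paper}
Section~\ref{sec:fragments} recalls logics and doctrines and defines the \emph{standard} fragments $\DD_N$ and $\GG_N$. They are listed in the table, where $\kappa>\omega$ and ``integral'' means ``without falsum''. For $\kappa=\infty$ the three infinitary rows are the disjunctive, integral and geometric logic of \cite{DY25}. Thus each of the eight fragments tabulated in that paper appears here, and no logic outside our table has either form of interpolation.

\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Logic} & \textbf{Doctrine} & \textbf{Formulas} & \textbf{Terms} & \textbf{Complete}\\ \hline
essentially algebraic & $\DD_{\{1\}}$ & no & strong & yes\\
ess.\ alg.\ with falsum & $\DD_{\{0,1\}}$ & no & strong & yes\\
finitary disjunctive & $\DD_{[0,\omega)}$ & no & strong & yes\\
$\kappa$-disjunctive & $\DD_{[0,\kappa)}$ & no & yes & no\\ \hline
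regular & $\GG_{\{1\}}$ & strong & no & yes\\
regular with falsum & $\GG_{\{0,1\}}$ & strong & no & yes\\
integral coherent & $\GG_{[1,\omega)}$ & strong & no & yes\\
coherent & $\GG_{[0,\omega)}$ & strong & no & yes\\ \hline
integral $\kappa$-coherent & $\GG_{[1,\kappa)}$ & yes & yes & no\\
$\kappa$-coherent & $\GG_{[0,\kappa)}$ & yes & yes & no\\ \hline
\end{tabular}
\end{center}

Section~\ref{sec:interpolation} turns interpolation into a factorisation property, using a theorem of Moerdijk and Vermeulen \cite{MV}. The positive halves of our interpolation theorems follow quickly from it. The difficulty lies in the converses, because an arbitrary doctrine comes with no connectives. Its operations may be any colimits, defined only under essentially algebraic side conditions. The lifting lemma (\ref{lem:lifting}) removes the side conditions, and Lemma~\ref{lem:extract} extracts an $n$-ary disjunction from any operation that needs $n$ generators. The general idea that interpolation forces a logic to contain certain connectives is familiar from fragments of classical logic; see ten Cate and Comer \cite{tCC}.

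Section~\ref{sec:maksimova} proves the classification, for arbitrary doctrines as well as for logics. Section~\ref{sec:lindstrom} proves the Lindstr\"om theorem for any class of geometric theories closed under substitution, and deduces the finite list. Section~\ref{sec:coda} says what remains open.

\subsection*{Notations and preliminary definitions}
We work in ZFC. Topoi are Grothendieck topoi, small means essentially small, and a \emph{cover} in a topos is a jointly epimorphic family. A \emph{model} of a small lex category $\mc C$ is a lex functor $M$ from $\mc C$ to a topos. We often specify $\mc C$ by describing the essentially algebraic theory of its models.

For $X\in\psh(\mc C)$, let $\el(X)$ be the category of elements $\xi\colon yc_\xi\to X$, and put
\[ X[M]=\colim_{\xi\in\el(X)} Mc_\xi . \]
Thus $X\mapsto X[M]$ is the inverse image functor classified by $M$. On $\Set$-models, $M\mapsto X[M]$ preserves filtered colimits, and $X[\mc C(c,-)]=X(c)$. In particular, inclusions between subobjects can be tested on $\Set$-models. For the terminal $\Set$-model $\mathbf 1$, the set $X[\mathbf 1]$ is the set of connected components of $X$.

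A lex functor $f\colon\mc C\to\mc D$ induces a geometric morphism $\psh(\mc D)\to\psh(\mc C)$. We write $f^*$ for its inverse image and $f_*$ for its direct image. So $f_*$ is restriction along $f$, while $f^*X=X[yf]$ and $(f^*X)[M]=X[Mf]$.

We write $\gen(X)$ for the least size of a cover of $X$ by representables, and call $X$ \emph{cyclic} if $\gen(X)=1$. For a set $I$, let $\mc P_I$ be the theory of $I$ propositions $r_i$, that is, the free meet-semilattice on $I$. Its $\Set$-models are the subsets of $I$. We put $V_I=\bigvee_{i\in I}r_i\in\psh(\mc P_I)$, so that $\gen(V_I)=|I|$.

\section{Logics, doctrines and theories}\label{sec:fragments}

This section fixes the framework and introduces the fragments that occur in the classification.

\subsection{Logics and their doctrines}

\begin{defn}[Doctrine]
A \emph{doctrine} $\T$ assigns to each small lex category $\mc C$ a full replete subcategory $\T(\mc C)\subseteq\psh(\mc C)$ that contains the representables and is closed under finite limits. We also require closure under \emph{substitution}: if $X\in\T(\mc K)$ and $M\colon\mc K\to\psh(\mc C)$ is a model with values in $\T(\mc C)$, then $X[M]\in\T(\mc C)$.
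\end{defn}

This is a concrete form of the doctrines of \cite[Sec.~5.2]{DY25} and \cite[Sec.~1.2]{DTYb}, which are the completions under lex colimits of Garner and Lack \cite{GL}. We call the objects of the $\T(\mc C)$ the \emph{operations} of $\T$. They are closed under retracts, since a retract is an equaliser.

We say that $\T$ \emph{has} images, $n$-ary unions, pushouts, and so on, if every $\T(\mc C)$ is closed under them in $\psh(\mc C)$. By substitution, it suffices that $\T$ contain the generic instance.

\begin{defn}[The doctrine of a logic]
A lex functor $F$ \emph{commutes with} $X$ if the comparison map $\theta_X\colon X[FM]\to F(X[M])$ is invertible for every model $M$ in the domain of $F$. For a class $\mc H$ of geometric morphisms, $\T^{\mc H}$ consists of the $X$ with which $f_*$ commutes for all $f\in\mc H$.
\end{defn}

This is clearly a doctrine, and by \cite[Ex.~1.3.1 and 1.3.2]{DY25} it is the one defined there through Kan injectivity. Note that $\T^{\mc H\cup\mc H'}=\T^{\mc H}\cap\T^{\mc H'}$.

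\subsection{The standard fragments}

The following is a small variant of a notion of Shulman \cite{Shu}.

\begin{defn}
An \emph{arity class} is a class $N$ of cardinals such that
\begin{itemize}
\item[$\star$] $1\in N$, and $m\in N$ whenever $1\le m\le n\in N$;
\item[$\star$] $\sum_{i<n}n_i\in N$ whenever $n$ and all $n_i$ lie in $N$.
\end{itemize}
It is \emph{finitary} if its members are finite. An \emph{$N$-cover} is a cover indexed by a member of $N$, and similarly for unions and coproducts.
\end{defn}

If $2\in N$, the least nonzero cardinal outside $N$, when it exists, is infinite and regular. So the arity classes are $\{1\}$, $\{0,1\}$, $[1,\kappa)$ and $[0,\kappa)$, with $\kappa$ infinite regular or $\infty$. Four of them are finitary. For every doctrine $\T$, the class
\[ N(\T)=\{n : \T\text{ has $n$-ary unions}\} \]
is an arity class.

\begin{defn}[Standard fragments]
Let $\GG_N(\mc C)$ consist of the presheaves $X$ such that $\gen(X)\in N$ and $\gen(yc\times_Xyd)\in N$ for all $yc\to X\leftarrow yd$. If $N=\{1\}$ or $0\in N$, let $\DD_N(\mc C)$ consist of the $N$-coproducts of representables.
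\end{defn}

Thus $\GG_{\{1\}}$ is the exact completion, $\GG_{[0,\omega)}$ is the pretopos completion, and $\GG_{[0,\infty)}=\psh$. Evaluating at $\mathbf 1$ shows that $\GG_{[1,\kappa)}$ consists of the connected objects of $\GG_{[0,\kappa)}$.

Let $\mc H_N$ be the class of geometric morphisms whose direct image preserves $N$-covers. Then $\mc H_{\{1\}}$ and $\mc H_{[0,\omega)}$ are the classes $\mc H_{\mathrm{matte}}$ and $\mc H_{\mathrm{flat}}$ of \cite{DY25}. As in that paper, $\mc H_{\mathrm{inn}}$ is the class of morphisms whose direct image preserves coproducts. The next statement is known for the main finitary fragments \cite{DY25,DTYa}; we include a uniform proof.

\begin{prop}\label{prop:standard}
$\GG_N=\T^{\mc H_N}$ and $\DD_N=\T^{\mc H_N\cup\mc H_{\mathrm{inn}}}$. In particular, both are doctrines.
\end{prop}
\begin{proof}
Let $F$ be lex and preserve $N$-covers. If $(yc_i\to X)_i$ is an $N$-cover, the objects $FMc_i$ cover both $X[FM]$ and $F(X[M])$, so $\theta_X$ is epic. Now let $X\in\GG_N(\mc C)$ and $R_{ij}=yc_i\times_Xyc_j$. In $FMc_i\times FMc_j$, the pairs identified in $X[FM]$ form the subobject $R_{ij}[FM]$, and the pairs identified in $F(X[M])$ form the subobject $F(R_{ij}[M])$. These agree because $\theta_{R_{ij}}$ is epic. So $\theta_X$ is also monic, and $\GG_N\subseteq\T^{\mc H_N}$.

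Conversely, let $X\in\T^{\mc H_N}(\mc C)$ and let $I$ be its set of elements. The $N$-unions form a pretopology on the power set $P(I)$. There is a geometric morphism $f\colon\Set^I\to\sh(P(I))$ with $(f_*E)(U)=\prod_{\xi\in U}E_\xi$. Given an $N$-cover $(E^k\to E)_{k<n}$ and $e\in(f_*E)(U)$, we can write $U=\bigcup_{k<n}U_k$ so that $e$ lifts to $E^k$ on $U_k$. Hence $f\in\mc H_N$.

Let $M$ be the model with $M_\xi=\mc C(c_\xi,-)$. The family $(\xi)_{\xi\in I}$ is a global section of $f_*(X[M])$, and $\theta_X$ is epic. So there are $n\in N$, a cover $I=\bigcup_{k<n}U_k$ and elements $\eta_k$ of $X$ such that each $\xi\in U_k$ factors through $\eta_k$. Thus $\gen(X)\in N$. The same applies to $yc\times_Xyd\in\T^{\mc H_N}(\mc C)$, so $X\in\GG_N(\mc C)$.

For the second equality it suffices to show that $\T^{\mc H_{\mathrm{inn}}}$ consists of the coproducts of representables. It contains them. Let $Y$ be a component of some $X\in\T^{\mc H_{\mathrm{inn}}}(\mc C)$. The morphism $\psh(\el Y)\to\Set$ lies in $\mc H_{\mathrm{inn}}$, since connected limits of sets commute with coproducts. With $M_\xi$ as above, surjectivity of $\theta_X$ says that the inclusion $Y\to X$ factors through a representable. So $Y$ is a retract of a representable, hence representable.
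\end{proof}

\subsection{Some exotic examples}

Most logics are not standard.

\begin{exa}[A continuum of fragments]\label{ex:continuum}
For a set $\Pi$ of primes, let $\mc H^\Pi$ consist of $\mc H_{\mathrm{flat}}$ and the morphisms $[C_p,\Set]\to\Set$ for $p\in\Pi$, whose direct images take fixed points. For a prime $q$, consider the coherent operation $S\mapsto S^q/C_q$. It commutes with $C_p$-fixed points when $p\ne q$, because $C_p$ acts trivially on any $C_q$-orbit that it stabilises. It does not when $p=q$, as the regular action $S=C_p$ shows. So it lies in $\T^{\mc H^\Pi}$ iff $q\notin\Pi$, and these doctrines are pairwise distinct.
\end{exa}

\begin{exa}[Between regular and coherent]\label{ex:between}
Let $j$ be the open inclusion of $\Set$ into the Artin gluing of the functor $(-)^2\colon\Set\to\Set$. Then $j_*$ preserves epimorphisms, and it commutes with $X$ iff $(-)^2$ does. So $\mc H=\mc H_{\mathrm{flat}}\cup\{j\}$ lies between $\mc H_{\mathrm{flat}}$ and $\mc H_{\mathrm{matte}}$. Its doctrine contains $0$ and $V_2$ but not $1+1$, so it is not standard.
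\end{exa}

\subsection{Theories in a fragment}

Unbounded doctrines may have very few small algebras, so we work with presentations.

\begin{defn}
A \emph{theory} $\mbb A=(\mc A,J)$ is a small lex site. Its models are the lex functors into topoi that preserve covers. We write $\ell\colon\mc A\to\Set[\mbb A]=\sh(\mc A,J)$ for the generic model. A \emph{translation} $f\colon\mbb A\to\mbb B$ is a cover-preserving lex functor, and $f^*\dashv f_*$ is the induced geometric morphism $\Set[\mbb B]\to\Set[\mbb A]$.

A theory is \emph{cartesian} if $J$ is trivial. It is \emph{coherent} if $J$ is generated by finite families; equivalently, if every covering family has a finite covering subfamily.
\end{defn}

\begin{defn}
A theory $\mbb A$ is a \emph{$\T$-theory} if $J$ is the least topology inverting some set of maps $X\to ya$ with $X\in\T(\mc A)$. In that case $\T(\mbb A)$ is the least full replete subcategory of $\Set[\mbb A]$ that contains the objects $\ell a$ and is closed under finite limits and under $M\mapsto X[M]$ for all operations $X$ of $\T$.
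\end{defn}

For a cartesian theory, $\T(\mbb A)=\T(\mc A)$.

\begin{lem}\label{lem:coherent}
All $\T$-theories are coherent iff $\T\subseteq\GG_{[0,\omega)}$.
\end{lem}
\begin{proof}
Let $X\in\GG_{[0,\omega)}(\mc A)$, with a finite cover $(yc_i\to X)_i$. A map $X\to ya$ is inverted iff the $c_i$ cover $a$ and, for all $i,j$, the finitely many generators of $yc_i\times_Xyc_j$ cover $c_i\times_ac_j$. This gives one direction.

For the other, let $X\in\T(\mc K)$. Choose a small full subcategory $\mc D\subseteq\psh(\mc K)$ that is closed under finite limits and contains $X$ and the representables. Let $g\colon\mc K\to\mc D$ be the Yoneda embedding, and consider the $\T$-theory on $\mc D$ that inverts the canonical map $g^*X\to y_{\mc D}X$. In it, the elements of $X$ form a covering family of the object $X$. If the theory is coherent, finitely many of them do. The inclusion $\mc D\to\psh(\mc K)$ is a model, so $\gen(X)$ is finite. The same applies to each $yc\times_Xyd$.
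\end{proof}

\begin{lem}\label{lem:extension}
Let $\mbb A$ be a $\T$-theory. A lex functor $F\colon\T(\mbb A)\to\mc E$ that commutes with all operations of $\T$ is the restriction of an inverse image functor $\Set[\mbb A]\to\mc E$.
\end{lem}
\begin{proof}
For each of the maps $X\to ya$ presenting $\mbb A$ we have $X[F\ell]\cong F(X[\ell])\cong F\ell a$. So $F\ell$ is a model, with inverse image $p^*Y=\colim_{\ell a\to Y}F\ell a$. The canonical map $p^*Y\to FY$ is natural in $Y\in\T(\mbb A)$ and invertible at each $\ell a$. The objects at which it is invertible are closed under finite limits and the operations of $\T$, because both functors commute with these.
\end{proof}

\begin{lem}\label{lem:refine}
Let $\mbb B$ be a $\T$-theory and $b\in\T(\mbb B)$. Assume that $\mbb B$ is cartesian or that $N$ is finitary.
\begin{enumerate}
\item If $\T\subseteq\GG_N$, every cover of $b$ in $\Set[\mbb B]$ is refined by an $N$-cover.
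\item If $\T=\DD_N$, every cover of $b$ is refined by a decomposition of $b$ as an $N$-coproduct.
\end{enumerate}
\end{lem}
\begin{proof}
For cartesian $\mbb B$ this holds because every cover of a representable has a member that splits. Let $N$ be finitary. In (1) we may enlarge $\T$ to $\GG_N$. The operations of $\T$ are finite colimits, so $\T(\mbb B)$ is small. Equip it with the pretopology of $N$-covers in case (1), and of $N$-coproduct decompositions in case (2). Let $F$ be the canonical functor to the topos of sheaves.

In case (1), $F$ commutes with $\T$ by the first paragraph of the proof of Proposition~\ref{prop:standard}. In case (2), $F$ sends an $N$-coproduct decomposition to a cover by pairwise disjoint monomorphisms, so again it commutes with $\T$. By Lemma~\ref{lem:extension}, $F$ preserves all covers that lie in $\T(\mbb B)$. Each of these is therefore refined by a family in the pretopology. Finally, every cover of $b$ is refined by one whose domains have the form $\ell b'$.
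\end{proof}

\section{Interpolation as factorisation}\label{sec:interpolation}

In this section we define the two forms of interpolation and prove the two lemmas on which the classification rests.

\subsection{Formulas and terms}

Consider a span of translations
\[ \mbb B\xleftarrow{\ f\ }\mbb A\xrightarrow{\ g\ }\mbb C . \]
Its \emph{comma topos} classifies triples consisting of a model $M$ of $\mbb B$, a model $M'$ of $\mbb C$ and a homomorphism $Mf\to M'g$. It has projections $u$ to $\Set[\mbb B]$ and $v$ to $\Set[\mbb C]$, and a transformation $h\colon u^*f^*\Rightarrow v^*g^*$. As in \cite{Pit,DY26}, a homomorphism takes the place of an isomorphism because the logic has no negation.

\begin{defn}[Interpolation]
Let the span consist of $\T$-theories.
\begin{enumerate}
\item Let $x\in\T(\mbb A)$, and let $b\le f^*x$ and $c\le g^*x$ be subobjects in $\T(\mbb B)$ and $\T(\mbb C)$. We say that $b$ \emph{entails} $c$ if $h_x$ maps $u^*b$ into $v^*c$. The span \emph{interpolates formulas} if, whenever this happens, some $a\le x$ in $\T(\mbb A)$ satisfies $b\le f^*a$ and $g^*a\le c$.
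\item The span \emph{interpolates terms} if every map $u^*b\to v^*c$ with $b\in\T(\mbb B)$ and $c\in\T(\mbb C)$ has the form
\[ u^*b\xrightarrow{\ u^*s\ }u^*f^*a\xrightarrow{\ h_a\ }v^*g^*a\xrightarrow{\ v^*r\ }v^*c \]
for some $a\in\T(\mbb A)$, $s\colon b\to f^*a$ and $r\colon g^*a\to c$.
\end{enumerate}
The doctrine $\T$ has \emph{formula} (or \emph{term}) \emph{interpolation} if every span of cartesian theories interpolates formulas (or terms). It has the \emph{strong} form if every span of $\T$-theories does.
\end{defn}

\begin{rem}[Comparison with cocommas of algebras]\label{rem:algebras}
Suppose all $\T(\mbb A)$ are small. This holds if $\T\subseteq\GG_{[0,\omega)}$. It also holds for a bounded logic $\mc H$ in the sense of \cite{DY25}, since $\T^{\mc H}(\mbb A)$ lies in the syntactic category of $\Set[\mbb A]$.

By Lemma~\ref{lem:extension}, $\T(\mbb A)$ is then a small $\T$-algebra with classifying topos $\Set[\mbb A]$. Every small algebra arises in this way, because it embeds fully, as an algebra, in its classifying topos \cite{GL}. The comma topos classifies a $\T$-theory, and the same two facts show that its algebra is the cocomma of $\T(\mbb B)\leftarrow\T(\mbb A)\to\T(\mbb C)$. So strong formula interpolation is the interpolation property of \cite[Sec.~1.2]{DY26}. Term interpolation is the notion of \v{C}ubri\'c \cite{Cub}, which \cite[Sec.~1.1]{DY26} mentions as an alternative.
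\end{rem}

\begin{thm}[Moerdijk and Vermeulen \cite{MV}]
For the comma square of two coherent morphisms between coherent topoi, the mate $f^*g_*\Rightarrow u_*v^*$ of $h$ is invertible.
\end{thm}

This applies to any span of coherent theories, and so to any span of cartesian ones. For $c\le g^*x$, let $\forall_gc\le x$ be the pullback of $g_*c$ along the unit $x\to g_*g^*x$. It is the largest subobject of $x$ whose inverse image lies in $c$.

\begin{lem}\label{lem:transpose}
Consider a span of coherent theories.
\begin{enumerate}
\item $b$ entails $c$ iff $b\le f^*\forall_gc$.
\item Maps $u^*b\to v^*c$ correspond to maps $b\to f^*g_*c$. An interpolation through $a$ corresponds to a factorisation through $f^*$ of a map $a\to g_*c$.
\end{enumerate}
\end{lem}
\begin{proof}
The theorem gives a bijection $\hom(b,f^*g_*c)\cong\hom(u^*b,v^*c)$, natural in $b$ and $c$. Let $r\colon g^*a\to c$ have transpose $r'\colon a\to g_*c$. By naturality of $h$, the bijection sends $f^*r'\circ s$ to $v^*r\circ h_a\circ u^*s$. This is (2). In particular $h_x$ corresponds to $f^*$ of the unit at $x$. Since $f^*$ preserves pullbacks, (1) follows.
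\end{proof}

\begin{cor}\label{cor:factor}
Let $f\colon\mc A\to\mc B$ be lex, $b\in\T(\mc B)$, and let $Z\in\psh(\mc A)$ be arbitrary.
\begin{enumerate}
\item If $\T$ has formula interpolation, $Z\le yx$ and $b\le f^*Z$, then $b\le f^*a$ for some $a\le Z$ in $\T(\mc A)$.
\item If $\T$ has term interpolation, every map $b\to f^*Z$ factors through $f^*$ of a map $a\to Z$ with $a\in\T(\mc A)$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose a small full subcategory $\mc C\subseteq\psh(\mc A)$ that is closed under finite limits and contains $Z$ and the representables. Let $g\colon\mc A\to\mc C$ be the Yoneda embedding and $c=y_{\mc C}Z$. Then $g_*c=Z$, and in case (1) also $\forall_gc=Z$. Apply Lemma~\ref{lem:transpose}.
\end{proof}

\subsection{The lifting lemma}

\begin{lem}\label{lem:images}
A doctrine with formula interpolation has images.
\end{lem}
\begin{proof}
Let $\mc A$ be the theory of a map $S\to S'$, and let $Z\le S'$ be the image of the generic map. Let $\mc B$ add a subobject $b\le S'$ and a lift $b\to S$ of its inclusion. Then $b\le f^*Z$, so $b\le f^*a$ for some $a\le Z$ in $\T(\mc A)$. Every $\Set$-model of $\mc A$ expands to a model of $\mc B$ in which $b$ is the whole image. Hence $a=Z$.
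\end{proof}

A \emph{family over $X$} of models of $\mc A$ is a functor $\xi\mapsto M_\xi$ from $\el(X)\op$ to $\Set$-models of $\mc A$. For $Z\in\psh(\mc A)$, a \emph{section} of $Z$ over the family is an element of $\lim_\xi Z[M_\xi]$. In the next lemma the family is arbitrary; it need not be definable in any sense.

\begin{lem}[Lifting]\label{lem:lifting}
Let $X\in\T(\mc K)$, let $(M_\xi)$ be a family over $X$ of models of $\mc A$, and let $z$ be a section of $Z\in\psh(\mc A)$.
\begin{enumerate}
\item If $\T$ has term interpolation, $z$ lifts along some map $a\to Z$ with $a\in\T(\mc A)$.
\item If $\T$ has formula interpolation and $Z$ is subterminal, the same holds with $a\le Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The family is a model $M$ of $\mc A$ in the topos $\mc E=\psh(\el X)\simeq\psh(\mc K)/X$. Choose a small full subcategory $\mc B\subseteq\mc E$ that is closed under finite limits and contains the values of $M$, the objects $X\times yk\to X$ for $k\in\mc K$, and $X\times X\to X$. Write $f\colon\mc A\to\mc B$ for $M$, and $L\colon\mc K\to\mc B$ for the lex functor $k\mapsto X\times yk$.

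By substitution, $L^*X=\colim_\xi y_{\mc B}(X\times yk_\xi)$ lies in $\T(\mc B)$. The maps $X\times\xi$ induce a map $L^*X\to y_{\mc B}(X\times X)$. Let $W\in\T(\mc B)$ be its pullback along the diagonal $1\to y_{\mc B}(X\times X)$. In $\mc E$, the pullback of $X\times\xi$ along the diagonal is the object $\xi\colon yk_\xi\to X$. Colimits are stable under pullback, so
\[ W\cong\colim_{\xi\in\el(X)}y_{\mc B}(\xi). \]
The objects $\xi$ are the representables of $\mc E$, so $\mc B(\xi,f-)=M_\xi$. Therefore, naturally in $Y\in\psh(\mc A)$,
\[ \hom(W,f^*Y)\cong\lim_\xi\,(f^*Y)(\xi)\cong\lim_\xi Y[M_\xi]. \]
So $z$ is a map $W\to f^*Z$, and (1) follows from Corollary~\ref{cor:factor}(2). For (2), the image $b$ of $W\to1$ lies in $\T(\mc B)$ by Lemma~\ref{lem:images}, and $b\le f^*Z$. Corollary~\ref{cor:factor}(1) gives $a\le Z$ with $b\le f^*a$, and hence a map $W\to f^*a$.
\end{proof}

\subsection{Extracting disjunctions}

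\begin{lem}\label{lem:extract}
Suppose $\T$ has formula or term interpolation. Let $X\in\T(\mc K)$, let $Y$ be a union of components of $X$, and suppose $n=\gen(Y)\ge1$. Then there are $a\in\T(\mc P_n)$ with $a[\emptyset]=\emptyset$ and elements $e_\alpha\in a[\{\alpha\}]$ for $\alpha<n$, such that:
\begin{enumerate}
\item if $Y$ is connected, the $e_\alpha$ all have the same image in $a[n]$;
\item in the case of formula interpolation, $a=V_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be the set of cyclic subobjects of $X$. The sets
\[ M_\xi=\{U\in I:\im\xi\le U\} \]
form a family over $X$ of models of $\mc P_I$. They are nonempty, so $V_I$ has a section. Lemma~\ref{lem:lifting} gives a map $a'\to V_I$ with $a'\in\T(\mc P_I)$, and a section $(e_\xi)$ of $a'$. Note that $a'[\emptyset]=\emptyset$. Since $a'[-]$ preserves filtered colimits, each $e_\xi$ comes from $a'[F_\xi]$ for some finite, necessarily nonempty, set $F_\xi\subseteq M_\xi$.

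We claim that $Y$ has $n$ elements $\xi_\alpha$ for which the sets $F_{\xi_\alpha}$ are pairwise disjoint. Cyclic presheaves are connected, so for an element $\xi$ of $Y$ all members of $M_\xi$ lie in $Y$.

If $n$ is finite, take a cover $(\xi_\alpha)_{\alpha<n}$ of $Y$. A member of $M_{\xi_\alpha}$ lies in some $\im\xi_\beta$, and minimality of $n$ forces $\beta=\alpha$. So the sets $M_{\xi_\alpha}=\{\im\xi_\alpha\}$ are disjoint.

If $n$ is infinite, take a maximal set of elements of $Y$ whose sets $F_\xi$ are pairwise disjoint, and let $F$ be the union of these sets. Suppose there are fewer than $n$ such elements. Then $|F|<n$, so the members of $F$ do not cover $Y$. Choose an element $\xi$ of $Y$ lying in none of them. Then $M_\xi\cap F=\emptyset$, contradicting maximality. This proves the claim.

Choose $\pi\colon I\to n$ with value $\alpha$ on $F_{\xi_\alpha}$, and substitute $r_{\pi U}$ for $r_U$ in $a'$. The result is $a\in\T(\mc P_n)$ with $a[S]=a'[\pi^{-1}S]$. Let $e_\alpha\in a[\{\alpha\}]$ be the image of the chosen element of $a'[F_{\xi_\alpha}]$. Its image in $a[n]=a'[I]$ is that of $e_{\xi_\alpha}$. Since $(e_\xi)$ is a section, this depends only on the component of $\xi_\alpha$, which gives (1). In the case of formula interpolation $a\le V_n$, and each $a[\{\alpha\}]$ is inhabited, which gives (2).
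\end{proof}

\section{A Maksimova theorem}\label{sec:maksimova}

We now classify the doctrines with each form of interpolation.

\subsection{Interpolating formulas}

\begin{prop}\label{prop:formulas}
Suppose $\T\subseteq\GG_N$ has images and $N$-unions. Then $\T$ has formula interpolation, and it has the strong form if $N$ is finitary.
\end{prop}
\begin{proof}
In both cases the theories involved are coherent, by Lemma~\ref{lem:coherent}. If $b$ entails $c$, then $b\le f^*\forall_gc$ by Lemma~\ref{lem:transpose}. The subobject $\forall_gc$ is a union of images $a_i$ of maps from objects $\ell a'$ to $x$, and each $a_i$ lies in $\T(\mbb A)$. The subobjects $b\cap f^*a_i$ cover $b$. By Lemma~\ref{lem:refine}(1), some $N$-union $a$ of the $a_i$ satisfies $b\le f^*a$. It is an interpolant.
\end{proof}

\begin{thm}[Characterisation of formula interpolation]\label{thm:formulas}
A doctrine $\T$ has formula interpolation iff, for some arity class $N$, it has images and $N$-unions and is contained in $\GG_N$. The doctrine $\T^{\mc H}$ of a logic has formula interpolation iff it equals some $\GG_N$.
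\end{thm}
\begin{proof}
Suppose $\T$ has formula interpolation, and let $N=N(\T)$. By Lemma~\ref{lem:images}, $\T$ has images. Since $\T$ is closed under pullbacks, to prove $\T\subseteq\GG_N$ it suffices to show that $n=\gen(X)$ lies in $N$ for every operation $X$. If $n=0$, substituting the terminal model shows that every $\T(\mc C)$ contains $0$.

If $n\ge1$, then $V_n\in\T(\mc P_n)$ by Lemma~\ref{lem:extract}. It remains to pass from disjunctions of propositions to unions of subobjects. Let $\mc A$ be the theory of an object $S$ with subobjects $S_\alpha$ for $\alpha<n$, and let $Z=\bigcup_\alpha S_\alpha$. Let $\mc B$ add propositions $r_\alpha$, a subobject $U\le S$, and the axioms $r_\alpha\times U\le S_\alpha$. Then $b=U\times\bigvee_\alpha r_\alpha$ lies in $\T(\mc B)$, and $b\le f^*Z$. By Corollary~\ref{cor:factor}, $b\le f^*a$ for some $a\le Z$ in $\T(\mc A)$. Given $\alpha$, any $\Set$-model of $\mc A$ expands to a model of $\mc B$ in which $U=S_\alpha$ and only $r_\alpha$ is true. So $S_\alpha\le a$ for all $\alpha$. Hence $a=Z$ and $n\in N$.

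The converse is Proposition~\ref{prop:formulas}. For the last statement, $\T^{\mc H}$ has images and $N$-unions iff the direct images along $\mc H$ preserve them, that is, iff $\mc H\subseteq\mc H_N$. In that case $\GG_N\subseteq\T^{\mc H}$ by Proposition~\ref{prop:standard}. Taking $\mc H=\mc H_N$ shows that $\GG_N$ itself has images and $N$-unions.
\end{proof}

\begin{rem}
The logic of Example~\ref{ex:between} lies between regular and coherent logic and is not standard. So it fails interpolation, and the hypothesis on \'etale classifiers in the main theorem of \cite{DY26} cannot be dropped.
\end{rem}

\subsection{Interpolating terms}

Term interpolation forces each operation to be available as a plain colimit, with no side conditions.

\begin{lem}\label{lem:shapes}
Suppose $\T$ has term interpolation, and let $X\in\T(\mc K)$.
\begin{enumerate}
\item $\T$ has colimits of shape $\el(X)$.
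\item If $X$ has $m$ components, $\T$ has $m$-ary coproducts.
\item If a component $Y$ of $X$ has $\gen(Y)=n\ge2$, then $\T$ has $n$-ary wide pushouts, and so it has pushouts.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\iota\colon\el(X)\to\mc A$ be the free lex completion. Then $Z=\colim_\xi y\iota\xi$ is the generic colimit of shape $\el(X)$. For the family $M_\xi=\mc A(\iota\xi,-)$, a section of a presheaf $a$ is the same as a map $Z\to a$. Applying Lemma~\ref{lem:lifting} to the identity of $Z$ exhibits $Z$ as a retract of an object of $\T(\mc A)$.

(2) By substitution, the set $X[\mathbf 1]$ is an operation of $\T$ over the terminal lex category. Its category of elements is discrete on $m$ objects. Apply (1).

(3) Take $a$ and $e_\alpha$ from Lemma~\ref{lem:extract}. Let $\mc L$ be the lattice consisting of $\bot$, $\top$ and $n$ pairwise incomparable elements $r_\alpha$ between them. Substitution along $\mc P_n\to\mc L$ gives $a'\in\T(\mc L)$ with
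\[ a'(\top)=\emptyset,\qquad a'(r_\alpha)=a[\{\alpha\}],\qquad a'(\bot)=a[n]. \]
Let $V$ be the subterminal presheaf supported on $\mc L\setminus\{\top\}$. There is a map $a'\to V$, and by Lemma~\ref{lem:extract}(1) the $e_\alpha$ define a map $V\to a'$. So $V$ is a retract of $a'$ and lies in $\T(\mc L)$. Colimits of shape $\el(V)$ are $n$-ary wide pushouts. Apply (1).
\end{proof}

\begin{exa}[Connectivity]\label{ex:connectivity}
Consider the theory of a reflexive symmetric relation $E$ on an object $S$, and let $\pi_0$ be the quotient of $S$ by $E$. It is the pushout of $S\leftarrow E\to S$. It is also the colimit, over the opposite of the category of nonempty finite sets $m$, of the representable objects of $m$-tuples of pairwise related elements.

The relation $R=S\times_{\pi_0}S$ is a connected presheaf, since $R[\mathbf 1]=1$. It is the strictly increasing union of the cyclic subobjects ``at distance at most $k$''. So $\gen(R)=\aleph_0$.
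\end{exa}

\begin{lem}\label{lem:representable}
Suppose $\T$ has term interpolation and every component of every operation of $\T$ is cyclic. Then every such component is representable.
\end{lem}
\begin{proof}
Let $\mc O$ be the theory of an object $S$, so $\mc O$ is the opposite of the category of finite sets. Let $Z$ be the image of $S\to1$. Then $\el(Z)$ is the opposite of the category of nonempty finite sets. If $Z$ were in $\T$, then $\pi_0$ would be too, by Lemma~\ref{lem:shapes}(1). So would the relation $R$ of Example~\ref{ex:connectivity}, which is connected and not cyclic. Hence $Z\notin\T(\mc O)$.

We claim that every $a\in\T(\mc O)$ that maps to $Z$ also maps to $S$. A component of $a$ is the image of a map $S^m\to a$, and $m\ge1$ because $a[\emptyset]=\emptyset$. The kernel pair $K\le S^m\times S^m$ of this map lies in $\T(\mc O)$ and has $K[\mathbf 1]=1$, so it is cyclic. Thus $K$ is the image of the map $S^k\to S^{2m}$ induced by some function $\varphi\colon 2m\to k$. As $m\ge1$, this image consists of all tuples that are constant on the fibres of $\varphi$. So $K$ is defined by equations among the variables $x_1,\dots,x_m,x'_1,\dots,x'_m$. Since $K$ is reflexive, its only nontrivial equations have the form $x_i=x_i'$.

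If there is no such equation, the component is $Z$. Then $Z$ is a retract of $a$, which is impossible. So some equation $x_i=x'_i$ holds, and the $i$-th projection descends to a map from the component to $S$. This proves the claim.

Now let $X\in\T(\mc K)$. Cover each component by one representable, and let $q\colon X'\to X$ be the coproduct of these covers. Let $M_\xi$ be the set of lifts of $\xi$ along $q$. These nonempty sets form a family over $X$ of models of $\mc O$, so $Z$ has a section. By Lemma~\ref{lem:lifting} and the claim, $S$ has a section. That is, $q$ splits. So each component of $X$ is a retract of a representable, hence representable.
\end{proof}

\begin{prop}\label{prop:terms}
The doctrine $\DD_N$ has term interpolation, and it has the strong form if $N$ is finitary. If $\aleph_0\in N$, then $\GG_N$ has term interpolation.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:transpose} it suffices to factor a given map $t\colon b\to f^*Z$ through $f^*$ of a map $a\to Z$ with $a\in\T(\mbb A)$.

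For $\DD_N$, the inverse images of the maps $\ell a'\to Z$ cover $f^*Z$. By Lemma~\ref{lem:refine}(2), $b$ is an $N$-coproduct of objects $b_k$ such that $t$ lifts on $b_k$ to some $f^*\ell a_k$. Take $a=\coprod_k\ell a_k$.

Let $\kappa$ be uncountable. A lex functor between topoi that preserves covers of size less than $\kappa$ preserves coproducts of that size. It also preserves coequalisers, since the equivalence relation generated by a relation is a countable union of composites. By Proposition~\ref{prop:standard}, $\GG_{[0,\kappa)}$ therefore has $\kappa$-small colimits. Each of its objects is a $\kappa$-small colimit of representables, so it consists exactly of the $\kappa$-presentable presheaves. Now $Z$ is a $\kappa$-filtered colimit of such objects, $f^*$ preserves this colimit, and $b$ is $\kappa$-presentable. This gives the factorisation. For $\kappa=\infty$ take $a=Z$.

For $\GG_{[1,\kappa)}$, first find $a$ in $\GG_{[0,\kappa)}(\mc A)$. Since $b$ is connected and $f^*$ preserves coproducts, we may replace $a$ by one of its components.
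\end{proof}

\begin{thm}[Characterisation of term interpolation]\label{thm:terms}
A doctrine has term interpolation iff it is some $\DD_N$, or some $\GG_N$ with $\aleph_0\in N$.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{prop:terms}. Suppose $\T$ has term interpolation.

\emph{Case 1: all components of operations are cyclic.} Let $N$ be the class of $n$ such that $\T$ has $n$-ary coproducts. By Lemmas~\ref{lem:representable} and~\ref{lem:shapes}(2), $\T$ consists exactly of the $N$-coproducts of representables. The class $N$ contains $1$ and is closed under sums indexed by its members. If $2\le n\in N$, every subset of $n$ is an equaliser of two maps $n\to n$, so $N$ contains all $m\le n$, including $0$. Hence $\T=\DD_N$.

\emph{Case 2: some component is not cyclic.} By Lemma~\ref{lem:shapes}(3), $\T$ has pushouts. So it has images, which are pushouts of kernel pairs, and binary unions, which are pushouts over intersections. Let $N=N(\T)$.

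If $\T$ has $m$-ary coproducts, then $m\in N$. If $\T$ has $n$-ary wide pushouts, then $n\in N$, because $\bigcup_{\alpha<n}S_\alpha$ is an image of the wide pushout of the inclusions $S_0\to S_0\cup S_\alpha$. By Lemma~\ref{lem:shapes}, for each operation $X$ the number of components lies in $N$, and so does $\gen(Y)$ for each component $Y$. Hence $\gen(X)\in N$, and $\T\subseteq\GG_N$. Since $\pi_0$ is a pushout, Example~\ref{ex:connectivity} gives $\aleph_0\in N$.

It remains to prove $\GG_N\subseteq\T$. Because $\T$ has images and $N$-unions,
\begin{equation}\tag{$*$}
\text{if $U\le Y\in\T(\mc C)$ and $\gen(U)\in N$, then $U\in\T(\mc C)$.}
\end{equation}
Let $X\in\GG_N(\mc C)$, with a cover $(yc_\alpha\to X)_{\alpha<n}$, where $n\in N$. If $n=0$, use $(*)$. Otherwise, each $R_{\alpha\beta}=yc_\alpha\times_Xyc_\beta$ lies in $\T(\mc C)$ by $(*)$. So does the image $X_\alpha$ of $yc_\alpha$, which is the pushout of $yc_\alpha\leftarrow R_{\alpha\alpha}\to yc_\alpha$. This settles $n=1$.

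For $n\ge2$, each $X_0\cup X_\alpha$ lies in $\T(\mc C)$, being the pushout of $X_0\leftarrow R_{0\alpha}\to X_\alpha$. The presheaf $V_n$ is connected and lies in $\T$, so $\T$ has $n$-ary wide pushouts by Lemma~\ref{lem:shapes}(3). Let $Y\in\T(\mc C)$ be the wide pushout of the inclusions $X_0\to X_0\cup X_\alpha$. The map $Y\to X$ is epic. Its kernel pair is a subobject of $Y\times Y$ that lies in $\GG_N(\mc C)$, so it lies in $\T(\mc C)$ by $(*)$. The pushout of this kernel pair is $X$.
\end{proof}

\section{A Lindstr\"om theorem}\label{sec:lindstrom}

The results of this section need less than a doctrine. They concern any class of theories that is closed under substitution.

\subsection{Systems of theories}

Take a set of theories $\mbb A_i$, possibly empty, and lex functors $f_i\colon\mc A_i\to\mc D$. The \emph{induced theory} on $\mc D$ carries the least topology making every $f_i$ a translation. Its models are the lex functors $M$ such that every $Mf_i$ is a model of $\mbb A_i$.

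\begin{defn}[System]
A \emph{system} is a class $\LL$ of theories that is closed under forming induced theories.
\end{defn}

A system contains all cartesian theories. Within a system we may take disjoint unions of theories, add propositional symbols, and add Horn axioms.

\begin{exa}
For any doctrine $\T$, the $\T$-theories form a system. For any logic $\mc H$, so do the theories whose models are sent to models by all direct images along $\mc H$. The latter are the $\mc H$-presentations of \cite{DY25}.
\end{exa}

A \emph{sentence} of $\mbb A$ is a subterminal object of $\mc A$. A set of sentences \emph{proves} a sentence $r$ if $r$ holds in every model, in every topos, in which they all hold.

\begin{thm}[Characterisation of coherent logic]\label{thm:lindstrom}
The following are equivalent for a system $\LL$.
\begin{enumerate}
\item Every theory in $\LL$ is coherent.
\item \emph{Completeness.} For every $\mbb A\in\LL$, the topos $\Set[\mbb A]$ has enough points.
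\item \emph{Completeness for a set of topoi.} There is a set $\mc S$ of topoi such that, for every theory in $\LL$, a sentence true in all models in members of $\mc S$ is provable.
\item \emph{Compactness.} For every theory in $\LL$, if a set of sentences proves $r$, then a finite subset does.
\item \emph{Geometric interpolation.} For every span in $\LL$, if a sentence $b$ of $\mbb B$ entails a sentence $c$ of $\mbb C$, then some subterminal $a\in\Set[\mbb A]$ satisfies $b\le f^*a$ and $g^*a\le c$.
\item \emph{Beth definability.} A translation in $\LL$ that is fully faithful on models in every topos induces an embedding of classifying topoi.
\item \emph{Conceptual completeness.} A translation in $\LL$ that induces an equivalence on $\Set$-models induces an equivalence of classifying topoi.
\end{enumerate}
\end{thm}

That (1) implies the rest is classical. Condition (2) is Deligne's theorem \cite[IX.11]{MM}, and (2) implies (3). Condition (4) follows from Deligne's theorem and first-order compactness. For (5), take $a=\forall_gc$ in Lemma~\ref{lem:transpose}. Conditions (6) and (7) follow from the theorem of Makkai and Reyes that a translation of coherent theories which is fully faithful (respectively, an equivalence) on $\Set$-models induces an embedding (respectively, an equivalence) of classifying topoi; see \cite[Sec.~7.1]{MR} and \cite{Pit}.

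In the next two subsections we assume that $\LL$ contains a theory that is not coherent, and we refute (3)--(7).

\subsection{The theory of a rank}

We first replace the given theory by one that is easier to control. Informally, each of its models has an ordinal rank below $\kappa$, every rank occurs, and the sentence $p_i$ says that the rank is at most $i$.

\begin{lem}\label{lem:rank}
There are an infinite cardinal $\kappa$, a nontrivial complete Boolean algebra $B$, a small full subcategory $\mc D\subseteq\sh(B)$ that contains $0$ and is closed under finite limits, and a theory $\mbb R\in\LL$ on the power $\mc D^\kappa$, with the following properties.
\begin{enumerate}
\item Each projection $M_j\colon\mc D^\kappa\to\sh(B)$ is a model of $\mbb R$.
\item Let $p_i$ be the sentence whose $j$-th component is $1$ for $j\le i$ and $0$ for $j>i$. The increasing family $(p_i)_{i<\kappa}$ covers $1$ in $\mbb R$.
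\end{enumerate}
\end{lem}
\begin{proof}
Some $\mbb A\in\LL$ has a covering family with no finite covering subfamily. Choose a covering subfamily $(c_i\to c)_{i<\kappa}$ of least cardinality $\kappa$. For $j<\kappa$, the images of the $c_i$ with $i<j$ have as their union a proper subobject of $\ell c$. Its closed complement $\mc E_j$ in $\Set[\mbb A]/\ell c$ is nondegenerate. The topos $\mc E_j$ carries a model $K_j$ of $\mbb A$ and a global element $x_j$ of $K_jc$ whose fibre in $K_jc_i$ is $0$ for all $i<j$.

By Barr's theorem \cite[IX.9]{MM}, each $\mc E_j$ receives a geometric morphism from $\sh(B_j)$ for some nontrivial complete Boolean algebra $B_j$. Let $B$ be the Boolean completion of the finite-support product of the posets $B_j\setminus\{0\}$. Each $B_j$ embeds completely in $B$, so we may pull every $(K_j,x_j)$ back to $\sh(B)$.

Let $\mc D$ contain $0$ and the values of all $K_j$. Let $\mbb R$ be the theory induced by $K=(K_j)_j\colon\mc A\to\mc D^\kappa$. Then (1) holds, since $M_jK=K_j$. Pulling the cover $(Kc_i\to Kc)_i$ back along $(x_j)_j$ gives a cover $(P_i\to1)_i$. The $j$-th component of $P_i$ is $0$ for $j>i$, so $P_i$ maps to $p_i$. This proves (2).
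\end{proof}

\subsection{Five failures}

\begin{prop}
Compactness and geometric interpolation fail in $\LL$.
\end{prop}
\begin{proof}
Let $\mbb C$ extend $\mbb R$ by propositions $r$ and $r_i$ for $i<\kappa$, with the axioms $p_i\wedge r_i\vdash r$. Together the $r_i$ prove $r$, since the $p_i$ cover $1$. Given a finite $F\subseteq\kappa$, choose $j$ above $F$. Expand $M_j$ by making $r_i$ true for $i\in F$, and making $r$ and the other $r_i$ false. This is a model of $\mbb C$, so $\{r_i:i\in F\}$ does not prove $r$.

Now consider the span $1\leftarrow\mc P_\kappa\to\mbb C$, where $1$ is the terminal lex category. The left leg makes every $r_i$ true, and homomorphisms preserve truth. So the true sentence entails $r$. An interpolant $a$ would have $a[\kappa]\neq\emptyset$, and hence $a[F]\ne\emptyset$ for some finite $F$. Then $\bigwedge_{i\in F}r_i\le a$, so $\{r_i:i\in F\}$ would prove $r$.
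\end{proof}

For completeness we adapt the familiar theory of an injection of an uncountable set into $\mbb N$, which has a model only after forcing. Counting does not suffice here, since ranks are not decidable and $\kappa$ may be uncountable. We use a diagonal argument instead.

\begin{constr}
Fix an infinite cardinal $\lambda$, and let $\Lambda$ be the set of functions $\kappa\to\lambda^+$. The theory $\mbb S_\lambda\in\LL$ consists of a copy of $\mbb R$ for each $s\in\Lambda$, with sentences $p^s_i$, together with a new proposition $r$ and the axioms
\[ p^s_i\wedge p^t_i\vdash r\qquad\text{whenever $s\ne t$ and $s|_i=t|_i$.} \]
\end{constr}

\begin{lem}\label{lem:diagonal}
If a topos has a generating set of at most $\lambda$ objects, then $r$ holds in all of its models of $\mbb S_\lambda$.
\end{lem}
\begin{proof}
Suppose $r\neq1$ in such a model. For each $s$ the $p^s_i$ cover $1$. So we can choose $i_s<\kappa$ and a generator $E_s$ that maps to $p^s_{i_s}$ but not to $r$. If $s\neq t$, $i_s=i_t=i$ and $s|_i=t|_i$, the axioms give $E_s\neq E_t$. Hence, for each $i<\kappa$ and $w\colon i\to\lambda^+$, at most $\lambda$ functions $s$ satisfy $i_s=i$ and $s|_i=w$.

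Define $d\in\Lambda$ by recursion, choosing $d(i)$ different from $s(i)$ for every $s$ with $i_s=i$ and $s|_i=d|_i$. Taking $s=d$ and $i=i_d$ gives a contradiction.
\end{proof}

\begin{lem}\label{lem:forcing}
The theory $\mbb S_\lambda$ has a model with $r=0$ in a nondegenerate topos.
\end{lem}
\begin{proof}
Let $Q$ be the set of finite partial functions $q$ from $\Lambda$ to $\kappa$ such that any two distinct $s,t$ in the domain differ somewhere below $\max(q(s),q(t))$. Order $Q$ by reverse inclusion. Any $q$ extends to any new argument $s$: choose $q(s)$ above the first place where $s$ differs from $t$, for each of the finitely many $t$ in the domain.

Let $B'$ be the Boolean completion of $(B\setminus\{0\})\times Q$. It is nontrivial, and $B$ embeds completely in it. Let $e_{s,j}\in B'$ be the join of the conditions with $q(s)=j$. By the extension property, $(e_{s,j})_{j<\kappa}$ is a partition of unity for each $s$. Interpret the $s$-th copy of $\mbb R$ in $\sh(B')$ by the model that is the pullback of $M_j$ over $e_{s,j}$. Then
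\[ p^s_i=\bigvee_{j\le i}e_{s,j}. \]
Suppose $s\ne t$, $s|_i=t|_i$ and $j,k\le i$. No condition has both $q(s)=j$ and $q(t)=k$, so $e_{s,j}\wedge e_{t,k}=0$. Therefore $p^s_i\wedge p^t_i=0$, and all the axioms hold with $r=0$.
\end{proof}

\begin{prop}
Completeness for a set of topoi and conceptual completeness fail in $\LL$.
\end{prop}
\begin{proof}
Given a set $\mc S$ of topoi, choose $\lambda$ so that each member has a generating set of at most $\lambda$ objects. By Lemmas~\ref{lem:diagonal} and~\ref{lem:forcing}, the sentence $r$ of $\mbb S_\lambda$ holds in all models in members of $\mc S$ and is not provable. By the same lemmas, adding $r$ to $\mbb S_\lambda$ as an axiom leaves the $\Set$-models unchanged and cuts out a proper subtopos of $\Set[\mbb S_\lambda]$.
\end{proof}

\begin{prop}
Beth definability fails in $\LL$.
\end{prop}
\begin{proof}
Let $\mc A\subseteq\mc D^\kappa$ be the full subcategory of families that are eventually terminal. It is closed under finite limits. Regard it as a cartesian theory, and consider the translation $\mc A\to\mbb R$.

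For $X\in\mc D^\kappa$ and $i<\kappa$, let $X^{(i)}\in\mc A$ have components $X_j$ for $j\le i$ and $1$ for $j>i$. The natural map $\eta\colon X\to X^{(i)}$ becomes invertible after taking the product with $p_i$.

Let $M$ and $M'$ be models of $\mbb R$ in a topos, and let $\alpha\colon M|_{\mc A}\to M'|_{\mc A}$ be a homomorphism. The subterminals $w_i=Mp_i\wedge M'p_i$ cover $1$, because the $p_i$ increase. Over $w_i$ both $M\eta$ and $M'\eta$ are invertible. So over $w_i$, naturality forces any extension of $\alpha$ to have the components
\[ (M'\eta)^{-1}\circ\alpha_{X^{(i)}}\circ M\eta . \]
This formula is natural in $X$, and it agrees with $\alpha_X$ for $X\in\mc A$. By uniqueness, the local extensions glue to a unique homomorphism $M\to M'$ extending $\alpha$. So the translation is fully faithful on models in every topos.

Suppose $\Set[\mbb R]\to\psh(\mc A)$ were an embedding. Then every object of $\Set[\mbb R]$ would be covered by objects $\ell a$ with $a\in\mc A$. Since $M_0p_0=1$, the object $\ell p_0$ is not initial, so there would be a map $\ell a\to\ell p_0$. For large $j$, the inverse image classified by $M_j$ sends it to a map $1\to0$ in $\sh(B)$. This is impossible.
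\end{proof}

This completes the proof of Theorem~\ref{thm:lindstrom}. With Lemma~\ref{lem:coherent} and Remark~\ref{rem:algebras}, it gives the following.

\begin{cor}[Converse to Deligne's theorem]\label{cor:lindstrom}
The theories of a doctrine $\T$ satisfy any one of the conditions (2)--(7) of Theorem~\ref{thm:lindstrom} iff $\T$ is contained in the doctrine of pretopoi. In particular, for a bounded logic $\mc H$, the classifying topoi of all small $\T^{\mc H}$-algebras have enough points iff $\T^{\mc H}\subseteq\T^{\mc H_{\mathrm{flat}}}$.
\end{cor}

The second statement identifies the logics that satisfy the completeness hypothesis of the reconstruction theorem in \cite{DTYa}.

\subsection{The seven fragments}

\begin{thm}[Characterisation of strong interpolation]\label{thm:seven}
\leavevmode
\begin{enumerate}
\item A doctrine has strong formula interpolation iff, for some finitary $N$, it has images and $N$-unions and is contained in $\GG_N$. Among the doctrines of logics, these are exactly
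\[ \GG_{\{1\}},\qquad\GG_{\{0,1\}},\qquad\GG_{[1,\omega)},\qquad\GG_{[0,\omega)}. \]
\item The doctrines with strong term interpolation are exactly
\[ \DD_{\{1\}},\qquad\DD_{\{0,1\}},\qquad\DD_{[0,\omega)}. \]
\end{enumerate}
\end{thm}
\begin{proof}
The listed doctrines have the stated properties by Propositions~\ref{prop:formulas} and~\ref{prop:terms}. Conversely, either form of strong interpolation implies geometric interpolation for the system of $\T$-theories. For terms, this is seen by replacing the interpolant $a$ by the image of $a\to1$. So $\T\subseteq\GG_{[0,\omega)}$ by Corollary~\ref{cor:lindstrom}. The arity class provided by Theorem~\ref{thm:formulas} or Theorem~\ref{thm:terms} must then be finitary, because for every $n\in N$ the doctrine contains an operation that needs $n$ generators.
\end{proof}

\section{Coda}\label{sec:coda}

Two questions from \cite{DY25} lie close to our results and are not settled by them.

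\subsection{Conceptual completeness}
Theorem~\ref{thm:lindstrom} determines which fragments are conceptually complete in the sense of Makkai and Reyes, up to Morita equivalence. The notion of \cite[Sec.~6.3]{DY25} is different. It asks that an algebra be recovered from its classifying topos, and it makes no reference to $\Set$-models. We do not classify the logics with that property. The fragments of Example~\ref{ex:continuum} are natural test cases, since they are complete and involve quotients by finite groups.

\subsection{Topoi without syntax}
Our theorems see a logic $\mc H$ through its doctrine and its $\mc H$-presentations. A topos can be Kan injective with respect to $\mc H$ without being given by such a presentation. We do not know when completeness for all the topoi with pointwise Kan extensions along $\mc H$ forces all of them to be formally coherent.

\begin{thebibliography}{DTY26b}

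\bibitem[\v{C}ub94]{Cub} D.~\v{C}ubri\'c, \emph{Interpolation property for bicartesian closed categories}, Arch. Math. Logic 33 (1994), 291--319.

\bibitem[DTY26a]{DTYa} I.~Di Liberti, U.~Tarantino and L.~Ye, \emph{Conceptual completeness for subgeometric logics}, arXiv:2607.02250, 2026.

\bibitem[DTY26b]{DTYb} I.~Di Liberti, U.~Tarantino and L.~Ye, \emph{Logics vs doctrines, a mirror symmetry}, arXiv:2610.29771, 2026.

\bibitem[DY25]{DY25} I.~Di Liberti and L.~Ye, \emph{Logic and concepts in the 2-category of topoi}, arXiv preprint, 2025.

\bibitem[DY26]{DY26} I.~Di Liberti and L.~Ye, \emph{Craig interpolation for subgeometric logics}, arXiv:2601.11221, 2026.

\bibitem[GL12]{GL} R.~Garner and S.~Lack, \emph{Lex colimits}, J. Pure Appl. Algebra 216 (2012), 1372--1396.

\bibitem[Joh02]{Joh} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

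\bibitem[Lin69]{Lin} P.~Lindstr\"om, \emph{On extensions of elementary logic}, Theoria 35 (1969), 1--11.

\bibitem[Mak77]{Mak} L.~L.~Maksimova, \emph{Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras}, Algebra and Logic 16 (1977), 427--455.

\bibitem[MM92]{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem[MR77]{MR} M.~Makkai and G.~E.~Reyes, \emph{First Order Categorical Logic}, Lecture Notes in Math. 611, Springer, 1977.

\bibitem[MV99]{MV} I.~Moerdijk and J.~J.~C.~Vermeulen, \emph{Proof of a conjecture of A.~Pitts}, J. Pure Appl. Algebra 143 (1999), 329--338.

\bibitem[Pit87]{Pit} A.~M.~Pitts, \emph{Interpolation and conceptual completeness for pretoposes via category theory}, in: Mathematical Logic and Theoretical Computer Science, Marcel Dekker, 1987, 301--327.

\bibitem[Shu12]{Shu} M.~Shulman, \emph{Exact completions and small sheaves}, Theory Appl. Categ. 27 (2012), 97--173.

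\bibitem[tCC24]{tCC} B.~ten Cate and J.~Comer, \emph{Craig interpolation for decidable first-order fragments}, in: Foundations of Software Science and Computation Structures (FoSSaCS 2024), Springer, 2024.

\end{thebibliography}

\end{document}
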